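\documentclass[11pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\def\R{\mathbb R}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\p{\langle v\rangle}
\newcommand{\prfe}{\hspace*{\fill} $\Box$\par\smallskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\sloppy

\title{Coercivity for the spherically symmetric Einstein-Vlasov
       system---a short proof with an explicit redshift bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Had\v{z}i\'{c} and Rein showed that the second variation of the
energy-Casimir functional at an isotropic, nearly Newtonian steady state
of the Einstein-Vlasov system is coercive on spherically symmetric,
linearly dynamically accessible perturbations. We deduce their estimate
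from one identity, which is obtained by completing a square. The argument
also makes the smallness condition explicit. For every decreasing
microscopic equation of state it suffices that the central redshift is
less than $e^{1/12}-1$. Linear stability follows in the same range.
\end{abstract}

\section{Introduction}

The purpose of this note is to give a short proof of the coercivity
estimate on which the linear stability of weakly relativistic star clusters
rests. Such clusters are described by steady states of the Einstein-Vlasov
system; background can be found in \cite{And,Rein23}. We consider isotropic
steady states $f_0=\phi(E)$, where $\phi$ is a decreasing function of the
particle energy $E$, and spherically symmetric perturbations.

In Newtonian gravity the second variation $\A$ of the energy at such a state
is positive on all perturbations which respect the Casimir constraints.
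The proof by Kandrup and Sygnet \cite{KS}, see also \cite{GuRe}, writes the
function $h$ which generates the perturbation as $h=(x\cdot v)\,\eta$.
In general relativity the linearized theory goes back to Ipser and Thorne
\cite{IT}, and its Hamiltonian form to Kandrup and Morrison \cite{KM}.
Here positivity can fail: states with large central redshift are unstable,
as was predicted in \cite{ZePo} and proved in \cite{HLR}.

Had\v{z}i\'{c} and Rein \cite[Theorem~4.2]{HR13} proved that $\A$ is
coercive for a fixed profile, provided $\gamma=1/c^2$ is small, and in
\cite{HR15} they carried the argument over to families parametrized by the
redshift. This is the only proof known to us, and it is the one outlined in
the review \cite{Rein23}. It splits $\A$ into four parts. The substitution
$h=(x\cdot v)\,\eta$ is applied to the first part, and the second is
compared with the result by means of the second order field equation.
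Of the other two, one is non-negative, and one is split again and absorbed,
using uniform bounds which come from the Newtonian limit. The threshold
obtained in this way depends on the profile and is not explicit.

We keep the substitution but do not split $\A$. Both non-local terms
in $\A$ can be expressed by one orthogonal projection in the momentum
variable. If the square is completed with the non-local term left inside,
the cross term combines with the gravitational energy, and the
identity (\ref{identity}) results. Its sign can be read off from the fact
that density and pressure decrease outwards, an observation familiar from
Buchdahl's work \cite{Bu}. This gives Theorem~\ref{th:coercivity}:
$\A$ is coercive, with explicit constants, whenever the logarithmic central
redshift $\kappa$ is less than $1/12$. The estimate is proved for each
steady state separately. A Newtonian limit is needed only afterwards, to see
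that the mean density, which enters the constant, stays away from zero along
the family considered in \cite{HR13}.

The note is organized as follows. Section~\ref{sect_ss} introduces the
system and its steady states, and Section~\ref{sect_dynac} the perturbations.
Section~\ref{sect_coer} contains the coercivity estimate, including the
form in which it is stated in \cite{HR13}. The last two sections treat the
linearized flow and linear stability. The formulas (\ref{moment}) and
$\delta\lambda=\lambda_h$, the splitting by parity, and the properties of the
linearized flow are already in \cite{HR13}. We prove all of them here, and
we quote only the existence and regularity of the steady states.

\section{The Einstein-Vlasov system and its steady states}
\label{sect_ss}

We set the speed of light and the gravitational constant equal to $1$. For
$x,v\in\R^3$ let $r=|x|$, $w=x\cdot v/r$, and $\p=\sqrt{1+|v|^2}$; a prime
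on a radial function denotes $\partial_r$. With the metric
$-e^{2\mu}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$ the system reads
\[
\partial_t f+e^{\mu-\lambda}\frac{v}{\p}\cdot\partial_x f
-\left(w\,\partial_t\lambda+e^{\mu-\lambda}\mu'\p\right)
\frac{x}{r}\cdot\partial_v f=0,
\]
\begin{equation}\label{field}
e^{-2\lambda}=1-\frac{2m}{r},\qquad
\mu'=e^{2\lambda}\left(\frac{m}{r^2}+4\pi rp\right),\qquad
\partial_t\lambda=-4\pi re^{\lambda+\mu}\jmath,
\end{equation}
where
\[
\rho=\int\p f\,dv,\quad p=\int\frac{w^2}{\p}f\,dv,\quad
\jmath=\int wf\,dv,\quad m=4\pi\int_0^rs^2\rho\,ds.
\]
A function of $(x,v)$ is spherically symmetric if it is invariant under
simultaneous rotations of $x$ and $v$.

We fix a non-trivial, compactly supported steady state
\[
f_0=\phi(E),\qquad E=e^{\mu(r)}\p,
\]
with radius $R$ and mass $M=m(R)$. From now on $\lambda,\mu,\rho,p,m$ belong
to this state. As in \cite{HR13} we scale $t$ so that $\mu(R)=0$.

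\smallskip\noindent
{\bf Assumption on $\phi$.} The function $\phi$ is continuous on
$]0,\infty[$, vanishes on $[1,\infty[$, and is $C^1$ with $\phi'<0$
on $]0,1[$.

\smallskip
The quantities $\rho$ and $p$ are $C^1$ functions of $\mu$, and hence
$\lambda\in C^1(\R^3)$ and $\mu\in C^2(\R^3)$, cf.\ \cite{RR93,RR00}.
Since $\mu$ is strictly increasing, the set $D:=\{E<1\}$ is bounded, and
$\kappa:=-\mu(0)>0$. A photon which travels from the center to the surface
has redshift $e^\kappa-1$. We abbreviate
\[
\sigma:=\lambda+\mu,\quad n:=4\pi(\rho+p),\quad
\omega:=\frac{m}{r^3}+4\pi p,\quad
\beta^2:=\frac{|v|^2}{\p^2}=1-\frac{e^{2\mu}}{E^2}.
\]

\begin{lemma}\label{sslemma}
{\rm (a)} The steady state satisfies
\begin{gather}
\mu'=re^{2\lambda}\omega,\qquad \sigma'=re^{2\lambda}n,\qquad
r\omega'=n+8\pi p-3\omega-nr\mu',\label{ssid}\\
4\pi e^{\mu}\int|\phi'(E)|\,w^2dv=n.\label{moment}
\end{gather}
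{\rm (b)} If $\kappa\leq 1/12$, then on $D$,
\[
n\leq3\omega,\quad \omega\geq\frac{M}{R^3},\quad \beta^2\leq2|\mu|,\quad
e^{-2\lambda}\geq\frac23,\quad r\mu'\leq3(\kappa-|\mu|).
\]
\end{lemma}
{\bf Proof.} (a) The first two formulas follow from (\ref{field}).
Since $e^\mu\phi'(E)\,w^2=w\p\frac{x}{r}\cdot\partial_vf_0$, an integration
by parts gives (\ref{moment}). Thus
$4\pi p'=4\pi e^\mu\mu'\int\phi'(E)\,w^2dv=-n\mu'$, which we insert into
$r\omega'=4\pi\rho-3m/r^3+4\pi rp'$.

(b) Because $\mu$ increases, $\rho$ and $p$ do not. Hence $m/r^3$ and $\omega$
are non-increasing and $m/r^3\geq4\pi\rho/3$, which yields the first two bounds.
On $D$ we have $\beta^2\leq1-e^{2\mu}\leq2|\mu|$. Finally,
\[
\kappa-|\mu(r)|=\int_0^r se^{2\lambda}\omega\,ds\geq\frac12r^2\omega(r).
\]
Therefore $e^{-2\lambda}\geq1-2r^2\omega\geq1-4\kappa\geq2/3$ and
$r\mu'=e^{2\lambda}r^2\omega\leq3(\kappa-|\mu|)$. \prfe

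Let $\{g,h\}=\partial_xg\cdot\partial_vh-\partial_vg\cdot\partial_xh$.
A dot will always mean the derivative along the particle trajectories
of the steady state:
\[
\dot g:=\T g:=e^{-\lambda}\{g,E\};\qquad
\dot E=0,\quad \dot r=e^{2\mu-\lambda}\frac{w}{E}.
\]
On $D$ we use the measure and norm
\[
d\zeta:=e^\lambda|\phi'(E)|\,dv\,dx,\qquad \|g\|^2:=\int g^2d\zeta.
\]
With $E$ as integration variable one sees that $\int|\phi'(E)|\,dv$ is bounded,
so $1$ and $r^{-2}$ are $\zeta$-integrable. The flow $Z_t$ of $\T$ preserves
$E$, $|x\times v|$, and, since $e^\lambda\T$ is divergence free, also $\zeta$.
Consequently,
\begin{equation}\label{ibp}
\int\dot F\,d\zeta=0\quad\mbox{if $F\in C^1(\{x\neq0\})$ and
$\dot F\in L^1(d\zeta)$}.
\end{equation}
To see this, differentiate the constant $\int F\circ Z_t\,d\zeta$, taken over the
compact invariant set $\{E\leq1,\ |x\times v|\geq\epsilon\}$, and
let $\epsilon\to0$.

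\section{Dynamically accessible states}
\label{sect_dynac}

A perturbation $\delta f$ induces $\delta\rho$, $\delta p$, $\delta\jmath$
by the formulas for $\rho$, $p$, $\jmath$, and
\begin{equation}\label{dldef}
\delta\lambda:=e^{2\lambda}\frac{4\pi}{r}\int_0^rs^2\delta\rho\,ds.
\end{equation}
The quadratic part of the energy-Casimir functional at $f_0$ is
\begin{equation}\label{adef}
\A(\delta f):=\frac12\iint_D\frac{e^\lambda}{|\phi'(E)|}(\delta f)^2dv\,dx
-\frac12\int_0^\infty e^{\mu-\lambda}(2r\mu'+1)(\delta\lambda)^2dr;
\end{equation}
for us this is its definition. Following \cite{HR13}, the
{\em linearly dynamically accessible} perturbation generated by a spherically
symmetric function $h\in C^1(\R^6)$ is $\delta f=\phi'(E)\,\B h$, where
\begin{equation}\label{bdef}
\B h:=\dot h+e^\mu\frac{w^2}{\p}\lambda_h,\qquad
\lambda_h:=4\pi re^{\sigma}\int\phi'(E)\,h\,w\,dv.
\end{equation}
The operator $\B$ also plays a central role in \cite{GRS,HLR}.
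For each $x$ with $0<r<R$ we project $h$ orthogonally onto the span of $w$ in
$L^2(|\phi'(E)|\,dv)$:
\[
k:=w\,\frac{\int|\phi'(E)|\,h\,w\,dv}{\int|\phi'(E)|\,w^2dv}.
\]
Thus for every bounded radial function $a$,
\begin{equation}\label{orth}
\int a\,k\,(h-k)\,d\zeta=0,\qquad \int|a|\,k^2d\zeta\leq\int|a|\,h^2d\zeta.
\end{equation}

\begin{proposition}\label{projprop}
If $\delta f$ is generated by $h$, then $\B h=\dot h-\dot\sigma k$ on $D$,
$\delta\lambda=\lambda_h$, and
\begin{equation}\label{aproj}
2\A(\delta f)=\|\dot h-\dot\sigma k\|^2-\int e^{2\mu}n\,(1+2r\mu')\,k^2d\zeta.
\end{equation}
\end{proposition}
{\bf Proof.} By (\ref{moment}), $\lambda_hw=-re^\lambda n\,k$. Together with
$\sigma'=re^{2\lambda}n$ this is the formula for $\B h$.
Let $\chi\in C_c^\infty(]0,\infty[)$ and $a=e^{-\sigma}\chi$. Since
$Ea\dot\sigma$ is a radial multiple of $w$, we may replace $k$ by $h$ in
the second integral below, and (\ref{ibp}) gives
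\begin{align*}
\int\chi\,\delta\rho\,dx
&=-\int Ea\,(\dot h-\dot\sigma k)\,d\zeta
=\int E\,(\dot a+a\dot\sigma)\,h\,d\zeta\\
&=\int Ee^{-\sigma}\dot\chi\,h\,d\zeta
=-\int_0^\infty\chi'\,re^{-2\lambda}\lambda_h\,dr.
\end{align*}
So $(re^{-2\lambda}\lambda_h)'=4\pi r^2\delta\rho$, and as $\lambda_h$ is
bounded, $\lambda_h=\delta\lambda$. Squaring $\lambda_hw=-re^\lambda nk$ and
using (\ref{moment}) again, we obtain
$\lambda_h^2=4\pi r^2e^{\mu+2\lambda}n\int|\phi'(E)|\,k^2dv$.
This turns (\ref{adef}) into (\ref{aproj}). \prfe

\section{The coercivity estimate}
\label{sect_coer}

\begin{theorem}\label{th:coercivity}
Let $\kappa<1/12$. If $h\in C^1(\R^6)$ is spherically symmetric and odd
in $v$, then the perturbation $\delta f$ generated by $h$ satisfies
\[
\A(\delta f)\geq\frac15\iint|\phi'(E)|\left((rw)^2
\left|\left\{E,\frac{h}{rw}\right\}\right|^2
+2(1-12\kappa)\frac{M}{R^3}\,h^2\right)dv\,dx.
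\]
\end{theorem}
The proof needs the first two derivatives of $u:=x\cdot v=rw$ along
the trajectories.

\begin{lemma}\label{virial}
We have $\dot u=Ee^{-\lambda}(\beta^2-r\mu')$ and $\ddot u=-e^{2\mu}Vu$, where
\[
V:=n\,(1+\beta^2)+8\pi p+\omega\,(1-3\beta^2-r\mu').
\]
\end{lemma}
{\bf Proof.} The first formula follows from $\dot x=e^{\mu-\lambda}v/\p$ and
$\dot v=-e^{\mu-\lambda}\p\mu'x/r$. It shows that $\dot u$ depends
only on $r$ and $E$. At fixed $E$ we have
$\partial_r\beta^2=-2\mu'(1-\beta^2)$, and $\lambda'=re^{2\lambda}(n-\omega)$.
Hence
\begin{align*}
-e^{-2\mu}\frac{\ddot u}{u}
&=\frac{e^{-\lambda}}{r}\,
\partial_r\left(e^\lambda r^2\omega-e^{-\lambda}\beta^2\right)\\
&=(n-\omega)(r\mu'+\beta^2)+2\omega+r\omega'+2\omega(1-\beta^2),
\end{align*}
which equals $V$ by (\ref{ssid}). \prfe

\noindent
{\bf Proof of Theorem~\ref{th:coercivity}.}
By its symmetries $h$ vanishes where $w=0$. Therefore $\eta:=h/u$ is continuous
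on $\{x\neq0\}$, $|\eta|\leq C/r$ on $D$, and $\eta h=h^2/u$ is $C^1$ on
$\{x\neq0\}$, with gradient $2\eta\nabla h-\eta^2\nabla u$. In particular,
$u\dot\eta=\dot h-\eta\dot u$ lies in $L^2(d\zeta)$, and (\ref{ibp})
applies to $F=\eta h\dot u$.

\smallskip\noindent
{\em Step 1: Completing the square.} Since $\dot h=u\dot\eta+\eta\dot u$,
\[
(\dot h-\dot\sigma k)^2=(u\dot\eta-\dot\sigma k)^2
+\dot F-\eta h\ddot u-2\eta\dot u\dot\sigma k.
\]
By Lemma~\ref{virial} and $\dot\sigma=e^{2\mu+\lambda}nu/E$,
\[
-\eta h\ddot u=e^{2\mu}Vh^2,\qquad
\eta\dot u\dot\sigma=e^{2\mu}n\,(\beta^2-r\mu')\,h.
\]
Thus (\ref{aproj}) becomes
\[
2\A(\delta f)=\|u\dot\eta-\dot\sigma k\|^2+\int e^{2\mu}
\left[Vh^2-2n(\beta^2-r\mu')hk-n(1+2r\mu')k^2\right]d\zeta.
\]
From the bracket we subtract $2n(1+r\mu')\,k\,(h-k)$, which by (\ref{orth})
does not change the integral. The result is the identity
\begin{align}
2\A(\delta f)={}&\|u\dot\eta-\dot\sigma k\|^2
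+\int e^{2\mu}\left[n(1+\beta^2)(h-k)^2+8\pi p\,h^2\right]d\zeta\nonumber\\
&+\int e^{2\mu}\left[\omega\,(1-3\beta^2-r\mu')\,h^2-n\beta^2k^2\right]d\zeta.
\label{identity}
\end{align}

\noindent
{\em Step 2: The sign.} We drop the first of the two integrals and use
$(u\dot\eta-\dot\sigma k)^2\geq\frac12(u\dot\eta)^2-\dot\sigma^2k^2$.
Let $b:=2|\mu|$, so that $\beta^2\leq b$ on $D$. Since $n\leq3\omega$, the total
coefficient of $-k^2$ is
\[
\dot\sigma^2+e^{2\mu}n\beta^2
\leq e^{2\mu}\left(r^2e^{2\lambda}n^2+n\right)b
\leq e^{2\mu}\omega\,(9r\mu'+3)\,b.
\]
This bound is radial, so by (\ref{orth}) we may replace $k^2$ by $h^2$:
\[
2\A(\delta f)\geq\frac12\|u\dot\eta\|^2
+\int e^{2\mu}\omega\left[1-6b-(1+9b)\,r\mu'\right]h^2d\zeta.
\]
Now $1+9b\leq5/2$, and by Lemma~\ref{sslemma}~(b) the bracket is at least
\[
1-12|\mu|-\tfrac{15}{2}(\kappa-|\mu|)\geq1-12\kappa.
\]
The theorem follows, because $\omega\geq M/R^3$, and $e^{-\lambda}$
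and $e^{2\mu+\lambda}$ are at least $4/5$ on $D$. \prfe

\noindent
{\bf Remark.} The identity (\ref{identity}) holds for every $\kappa$.
We do not claim that the number $1/12$ is sharp, but by \cite{HLR}
some restriction on $\kappa$ is necessary.

\smallskip
For a general generator let $h_+$ and $h_-$ be its even and odd parts in $v$.

\begin{cor}\label{cor:parity}
For every spherically symmetric $h\in C^1(\R^6)$,
\[
\A(\phi'(E)\B h)=\A(\phi'(E)\B h_-)
+\frac12\iint e^{-\lambda}|\phi'(E)|\,|\{E,h_+\}|^2dv\,dx,
\]
and for $\kappa<1/12$ the first term obeys the bound of
Theorem~\ref{th:coercivity} with $h_-$ in place of $h$.
\end{cor}
{\bf Proof.} The projection $k$ depends only on $h_-$. In (\ref{aproj}) the
function $\dot h_--\dot\sigma k$ is even in $v$ and $\dot h_+$ is odd,
so the two are orthogonal. \prfe

We now pass to the setting of \cite{HR13}, where $\gamma=1/c^2$ is a parameter.

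\smallskip\noindent
{\bf Assumption on $\Phi$.} The function
$\Phi\in C(\R)\cap C^2(]-\infty,0[)$ vanishes on $[0,\infty[$ and has
$\Phi'<0$ on $]-\infty,0[$. For a fixed $\mathring\nu<0$ the problem
\begin{equation}\label{newton}
\Delta U=4\pi\int\Phi\left(U+\tfrac12|v|^2\right)dv,\qquad U(0)=\mathring\nu,
\end{equation}
has a unique radial solution, and this solution has a zero $R_0$.

\smallskip
In this setting $\p=\sqrt{1+\gamma|v|^2}$, $\mu=\gamma\nu$, and
$\phi(E)=\Phi((E-1)/\gamma)$. The steady state is given by the unique solution
of
\begin{equation}\label{nueq}
\nu'=e^{2\lambda}\left(\frac{m}{r^2}+4\pi\gamma rp\right),\qquad
e^{-2\lambda}=1-\frac{2\gamma m}{r},\qquad \nu(0)=\mathring\nu,
\end{equation}
cf.\ \cite{RR93}. The right hand side of (\ref{dldef}) acquires a factor
$\gamma$, the second integral in (\ref{adef}) a factor $1/\gamma$, and the
non-local term in $\B h=e^{-\lambda}\{h,E\}+\ldots$ a factor $\gamma^3$.

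\begin{theorem}[{\cite[Theorem~4.2]{HR13}}]\label{th:gamma}
There are $C^\ast,\gamma^\ast>0$ such that for $0<\gamma\leq\gamma^\ast$ the
steady state has compact support, and for all spherically symmetric
$h\in C^1(\R^6)$ which are odd in $v$,
\[
\A(\delta f)\geq C^\ast\iint|\phi'(E)|\left((rw)^2
\left|\left\{E,\frac{h}{rw}\right\}\right|^2+\gamma^2h^2\right)dv\,dx.
\]
\end{theorem}
{\bf Proof.} Since $\nu\geq\mathring\nu$, we have $f_0\leq\Phi(\mathring\nu)$,
and $|v|\leq C$ on the support of $f_0$, uniformly for $\gamma\leq1$. So $\rho$
and $p$ are uniformly bounded, and for small $\gamma$ so is $\nu'$ on
$[0,R_0+1]$. As $\gamma\to0$, every uniform limit of $\nu$ on this interval
solves (\ref{newton}), and by the Arzel\`a-Ascoli theorem $\nu\to U$. Because
$U$ is strictly increasing, $R\to R_0$ and $M\to R_0^2U'(R_0)>0$. Hence there are
$c_0>0$ and $0<\gamma^\ast\leq1/(24|\mathring\nu|)$ such that $M/R^3\geq c_0$
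for $\gamma\leq\gamma^\ast$.

The change of units
\begin{equation}\label{scaling}
(\tilde x,\tilde v)=\sqrt\gamma\,(x,v),\qquad
\tilde f=\gamma^{-3/2}f,\qquad \tilde h=\gamma h
\end{equation}
leads to the case $c=1$. It leaves $t$, $E$, $\lambda$, $\mu$, $\B h$,
$\delta\lambda$, and $M/R^3$ unchanged, and it multiplies both $\A$ and
$|\phi'(E)|\,dv\,dx$ by $\gamma^{3/2}$. The two terms in the parenthesis above
become $(\tilde r\tilde w)^2|\{E,\tilde h/(\tilde r\tilde w)\}|^2$, with the
bracket taken in the new variables, and $\tilde h^2$. Since
$\kappa=\gamma|\mathring\nu|\leq1/24$, Theorem~\ref{th:coercivity} gives the
assertion with $C^\ast=\frac15\min\{1,c_0\}$. \prfe

\section{The linearized Einstein-Vlasov system}
\label{sect_lin}

We return to $c=1$ and assume, as is done for this purpose in \cite{HR13},
that $\phi\in C^2(]0,\infty[)$. The linearized system consists of (\ref{dldef}) and
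\begin{align}
\partial_t\delta f+\T\delta f
&=\phi'(E)\left(e^\mu\frac{w^2}{\p}\,\partial_t\delta\lambda
+e^{2\mu-\lambda}w\,\delta\mu'\right),\label{linvl}\\
r\,\delta\mu'&=(2r\mu'+1)\,\delta\lambda+4\pi r^2e^{2\lambda}\delta p,
\label{linmu}\\
\partial_t\delta\lambda&=-4\pi re^\sigma\delta\jmath,\label{linj}
\end{align}
with the normalization $\delta\mu(t,R)=0$.

\begin{proposition}\label{flowprop}
Let $\mathring h\in C^2(\R^6)$ be spherically symmetric. The linearized system
has a unique spherically symmetric solution
$\delta f\in C^1([0,\infty[\times\R^6)$ with
$\delta f(0)=\phi'(E)\B\mathring h$. It is generated by a function
$h\in C^1([0,\infty[\times\R^6)$ with $h(0)=\mathring h$,
and $\A(\delta f(t))$ is constant.
\end{proposition}
{\bf Proof.} If (\ref{linmu}) and (\ref{linj}) are substituted, the parenthesis
in (\ref{linvl}) becomes a linear expression $K(\delta f)$. With
$J=\int v\,\delta f\,dv$ and $P=\int\p^{-1}v\otimes v\,\delta f\,dv$,
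spherical symmetry gives
\[
rw^2\delta\jmath=u\,v\cdot J,\qquad rw\,\delta p=v\cdot Px,\qquad
\frac{w}{r}\,\delta\lambda=4\pi ue^{2\lambda}\int_0^1s^2\delta\rho(sx)\,ds.
\]
So nothing is singular at $x=0$. On functions supported in $\overline D$,
the map $K$ is bounded in the $C^0$ and in the $C^1$ norm over any ball, and likewise
$\B\mathring h\in C^1$. Any solution vanishes outside $\overline D$, where it
is merely transported, and Gronwall's lemma yields uniqueness. Picard iteration for
\[
\psi(t)=(\B\mathring h)\circ Z_{-t}
+\int_0^tK(\phi'(E)\psi(s))\circ Z_{s-t}\,ds
\]
yields a global $C^1$ function $\psi$. We put $\delta f=\phi'(E)\psi$ and define
$\delta\lambda$, $\delta\mu$ by (\ref{dldef}), (\ref{linmu}).
Since $4\pi re^\sigma\delta\jmath=\lambda_\psi$ and $E\,\delta\mu$ is even in $v$,
the equation for $\psi$ says that $\partial_t\psi=\B(E\,\delta\mu-\psi)$. Hence
\[
\psi(t)=\B h(t),\qquad\mbox{where}\quad
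h(t):=\mathring h+\int_0^t(E\,\delta\mu-\psi)\,ds.
\]
By Proposition~\ref{projprop},
$\partial_t\delta\lambda=\partial_t\lambda_h=-\lambda_\psi$. This is
(\ref{linj}), and so (\ref{linvl}) holds too. Finally, by (\ref{ibp}) and
(\ref{linvl})--(\ref{linj}),
\begin{align*}
\frac12\frac{d}{dt}\|\psi\|^2
&=-\int\left(e^\sigma\delta p\,\partial_t\delta\lambda
+e^{2\mu}\delta\jmath\,\delta\mu'\right)dx\\
&=\int_0^\infty e^{\mu-\lambda}(2r\mu'+1)\,
\delta\lambda\,\partial_t\delta\lambda\,dr,
\end{align*}
which means that $\A$ is conserved. \prfe

\noindent
{\bf Remark.} As noted in \cite{HR13}, the equation (\ref{linj}) may be omitted
from the system. Indeed, only the product $\phi'(E)h$ enters our proof of
$\delta\lambda=\lambda_h$, so that proof applies with $\delta f$ in place of this
product. Combined with (\ref{linvl}) it shows that
$q:=\partial_t\delta\lambda+4\pi re^\sigma\delta\jmath$ satisfies
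$re^{-2\lambda}q=-\int_0^rs^2nq\,ds$, whence $q=0$.

\section{Linear stability}
\label{sect_stab}

\begin{theorem}\label{th:stability}
Let $\phi\in C^2(]0,\infty[)$ and $\kappa<1/12$, and put
$C_0:=\frac15\min\{1,\,2(1-12\kappa)M/R^3\}$. Then the solution from
Proposition~\ref{flowprop} satisfies, for all $t\geq0$,
\begin{align*}
C_0\iint|\phi'(E)|\left((rw)^2
\left|\left\{E,\frac{h_-(t)}{rw}\right\}\right|^2+|h_-(t)|^2\right)dv\,dx&\\
+\frac12\iint e^{-\lambda}|\phi'(E)|\,|\{E,h_+(t)\}|^2dv\,dx
&\leq\A(\delta f(0)).
\end{align*}
The same is true for any other spherically symmetric $C^1$ generator of
$\delta f(t)$.
\end{theorem}
{\bf Proof.} By Corollary~\ref{cor:parity} the left hand side is at most
$\A(\delta f(t))$, and this quantity is conserved. \prfe

For the family in Theorem~\ref{th:gamma} with $\Phi\in C^2(\R)$, rescaled to
$c=1$ by (\ref{scaling}), we have $C_0\geq C^\ast$ whenever
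$\gamma\leq\gamma^\ast$. This is \cite[Theorem~6.2]{HR13}, and undoing the
scaling gives \cite[Theorem~6.1]{HR13}.

\begin{thebibliography}{99}

\bibitem{And}
{\sc Andr\'{e}asson, H.},
The Einstein-Vlasov system/kinetic theory.
{\em Living Rev.\ Relativity} {\bf 14}, 4 (2011).

\bibitem{Bu}
{\sc Buchdahl, H.~A.},
General relativistic fluid spheres.
{\em Phys.\ Rev.} {\bf 116}, 1027--1034 (1959).

\bibitem{GRS}
{\sc G\"unther, S., Rein, G., Straub, C.},
A Birman-Schwinger principle in general relativity: linearly stable shells of
collisionless matter surrounding a black hole.
arXiv:2204.10620 (2022).

\bibitem{GuRe}
{\sc Guo, Y., Rein, G.},
A non-variational approach to nonlinear stability in stellar dynamics
applied to the King model.
{\em Commun.\ Math.\ Phys.} {\bf 271}, 489--509 (2007).

\bibitem{HLR}
{\sc Had\v{z}i\'{c}, M., Lin, Z., Rein, G.},
Stability and instability of self-gravitating relativistic matter distributions.
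{\em Arch.\ Rational Mech.\ Anal.} {\bf 241}, 1--89 (2021).

\bibitem{HR13}
{\sc Had\v{z}i\'{c}, M., Rein, G.},
Stability for the spherically symmetric Einstein-Vlasov system---a coercivity
estimate.
{\em Math.\ Proc.\ Camb.\ Phil.\ Soc.} {\bf 155}, 529--556 (2013).
Theorem numbers refer to arXiv:1205.6198.

\bibitem{HR15}
{\sc Had\v{z}i\'{c}, M., Rein, G.},
On the small redshift limit of steady states of the spherically symmetric
Einstein-Vlasov system and their stability.
{\em Math.\ Proc.\ Camb.\ Phil.\ Soc.} {\bf 159}, 529--546 (2015).

\bibitem{IT}
{\sc Ipser, J., Thorne, K.},
Relativistic, spherically symmetric star clusters I.
Stability theory for radial perturbations.
{\em Astrophys.\ J.} {\bf 154}, 251--270 (1968).

\bibitem{KM}
{\sc Kandrup, H., Morrison, P.},
Hamiltonian structure of the Vlasov-Einstein system and the problem
of stability for spherical relativistic star clusters.
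{\em Annals of Physics} {\bf 225}, 114--166 (1993).

\bibitem{KS}
{\sc Kandrup, H., Sygnet, J.~F.},
A simple proof of dynamical stability for a class of spherical clusters.
{\em Astrophys.\ J.} {\bf 298}, 27--33 (1985).

\bibitem{Rein23}
{\sc Rein, G.},
Stability and instability results for equilibria of a (relativistic)
self-gravitating collisionless gas---a review.
arXiv:2305.02098 (2023).

\bibitem{RR93}
{\sc Rein, G., Rendall, A.},
Smooth static solutions of the spherically symmetric Vlasov-Einstein system.
{\em Ann.\ de l'Inst.\ H.\ Poincar\'e, Physique Th\'eorique}
{\bf 59}, 383--397 (1993).

\bibitem{RR00}
{\sc Rein, G., Rendall, A.},
Compact support of spherically symmetric equilibria in non-relativistic and
relativistic galactic dynamics.
{\em Math.\ Proc.\ Camb.\ Phil.\ Soc.} {\bf 128}, 363--380 (2000).

\bibitem{ZePo}
{\sc Zel'dovich, Ya.~B., Podurets, M.~A.},
The evolution of a system of gravitationally interacting point masses.
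{\em Soviet Astronomy -- AJ} {\bf 9}, 742--749 (1965).

\end{thebibliography}
\end{document}
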